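\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\nt}{n_{\mathrm t}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\MI}{\mathsf{I}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Hv}{\mathbf{H}}
\newcommand{\Wv}{\mathbf{W}}
\newcommand{\Xv}{\mathbf{X}}
\newcommand{\Rcom}{\mathcal{R}_{\mathrm{com}}}
\newcommand{\Rind}{\mathcal{R}_{\mathrm{ind}}}

\title{Sharp Limits of Scalable Content Delivery with Coded Caching in Multi-Antenna Fading Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the delivery of files from a base station with $\nt$ antennas to $K$ cache-aided users over $L$ Rayleigh fading sub-channels, at fixed power. Ngo, Yang and Kobayashi gave two sufficient conditions for the delivery rate to grow linearly with $K$. We determine the optimal rates when each user feeds back $o(\ln K)$ bits. First, if all users are served at a common rate, the optimal sum rate is of order $K^{1-1/(L\nt)}$. Linear growth is thus possible if and only if $L\nt=\Omega(\ln K)$, and perfect channel state information at the transmitter (CSIT) does not lower this threshold. Second, we find the leading constant of the optimal rate for all $\nt$ and $L$, both for a common rate and for individual rates. The constant is exact for every cache placement that is linear or that codes each file separately, and for every placement when a cache holds at least half of the library. Otherwise it is tight within a factor smaller than two. The main new tool converts linear coding across files into coding within files. It also shows that, on the error-free shared link with a large library, the scheme of Maddah-Ali and Niesen is optimal among linear placements for every number of users.
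\end{abstract}

\section{Introduction}
Coded caching lets one transmission serve many users who want different files. If each user stores a fraction $m$ of the library, the scheme of Maddah-Ali and Niesen~\cite{MN} meets any number of demands by sending about $(1-m)/m$ files. Over a fading channel, however, a multicast transmission is slowed down by its weakest receiver, and the weakest of $K$ receivers gets worse as $K$ grows.

Ngo, Yang and Kobayashi~\cite[Theorem~1]{NYK} found two remedies at fixed power. The delivery rate grows linearly with $K$ if the number of antennas $\nt$ and the number of sub-channels $L$ satisfy $L\nt\ge\ln K+O(1)$. It also grows linearly if the base station uses one feedback bit per user to select the users above a threshold. Both statements concern particular schemes. They leave two questions: \emph{is logarithmic diversity necessary, and how much can the best scheme deliver?}

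In this paper, we answer these questions in the same channel model, with no restriction on the delivery code. Our findings are the following.
\begin{enumerate}
\item If all users get the same rate, the optimal sum rate is $\Theta(K^{1-1/(L\nt)})$ (Theorem~\ref{th:main}). Any positive multiple of $\ln K$ is therefore enough diversity. With $o(\ln K)$, no scheme is scalable, whatever the placement and even with perfect CSIT (Theorem~\ref{th:csit}).
\item We give the leading constant of the optimal rate for all $\nt$, all $L$ and any $b=o(\ln K)$ feedback bits (Theorem~\ref{th:main}). With individual rates and $b\to\infty$, the optimal sum rate is asymptotically $\frac{m}{1-m}K\,\E\ln(1+\mathrm{SNR})$. If $L\nt=o(\ln K)$, perfect CSIT adds nothing to it (Theorem~\ref{th:csit}).
\item To prove these converses for coded placement, we reduce any linear placement to one that treats each file separately (Proposition~\ref{pr:lift}). This also settles the shared-link tradeoff under linear placement for a large library (Corollary~\ref{co:link}).
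\end{enumerate}
One case is not settled. If $m<1/2$ and the placement is nonlinear and also mixes different files, our upper bound on the constant exceeds the achievable one by the factor $2(1-m)$.

Three lines of earlier work are close to ours. The first concerns multicast without caches. The law $K^{-1/\nt}$ for a fixed array is due to Jindal and Luo~\cite{JL}, and logarithmically many antennas or sub-carriers appear in~\cite{MBK,Liu}. The second concerns caching over noisy channels. Ghorbel \emph{et al.}~\cite{Ghorbel} showed that the threshold rule of~\cite{NYK} is asymptotically the best way to select a multicast group. The users of one coded packet can nevertheless be served at different rates, by Tuncel's coding with side information~\cite{Tuncel}. This was applied to caching in~\cite{BWY,AG}, and to quasi-static fading by Zhao, Bazco-Nogueras and Elia~\cite{ZBE}. Our achievability uses this known technique. At high SNR, the converses of~\cite{LZSE,JLEC} are tight within constant factors.

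The third line concerns the error-free shared link. There the scheme of~\cite{MN} is optimal among uncoded placements when there are at least as many files as users~\cite{WTP,YMAexact}. For coded placement and a large library, Yu, Maddah-Ali and Avestimehr~\cite{YMA} proved that it is optimal for $K\le5$ and for large caches, and within a factor of two in general. This factor is still the reference in recent work~\cite{Tuninetti}. Under linear coding, exact tradeoffs are known for small systems, see e.g.~\cite{CaoXu}. Our Lemma~\ref{le:stagger} is a version of~\cite[Theorem~4]{YMA} for noisy outputs. To our knowledge, the reduction that makes it tight for all linear placements is new.

Section~\ref{sec:model} describes the model, and Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:feedback} treats limited feedback and Section~\ref{sec:csit} treats perfect CSIT. Section~\ref{sec:concl} concludes, and the appendix proves the preliminary lemmas.

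\emph{Notations:} Logarithms are natural and $[K]=\{1,\dots,K\}$. Entropy and mutual information are written $\Ent$ and $\MI$. Unless stated otherwise, asymptotic symbols refer to $K\to\infty$ with $m$ and the power $P$ fixed. The parameters $\nt$, $L$, $N$ and $b$ may depend on $K$.

\section{System model}\label{sec:model}
\subsection{Library, caches and demands}
The library $\Wv=(W_1,\dots,W_N)$ has $N\ge K$ independent files. Each is uniform on a finite abelian group $\mathcal A$, for instance the bit strings of a given length, and $F:=\ln|\mathcal A|$. Before the demands and the channels are known, user $k$ stores $Z_k=\phi_k(\Wv)$. This variable takes at most $e^{mNF}$ values, where $0<m<1$ is the normalized memory.

The placement is \emph{separate} if every cache has the form $Z_k=(\phi_{k,1}(W_1),\dots,\phi_{k,N}(W_N))$, with arbitrary maps $\phi_{k,i}$. It is \emph{linear} if every $\phi_k$ is a group homomorphism, which may mix all the files. We call it \emph{regular} if it is separate or linear. Uncoded placements and all placements that are linear over a finite field are regular.

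As in~\cite{NYK}, each user has a sequence of requests. We take it to be a list of $\Lambda:=\lfloor N/K\rfloor$ files, with all $K\Lambda$ requests distinct. The collection of lists is the \emph{demand}.

\subsection{Fading channel and feedback}
During a block, the base station sends $\Xv_l\in\mathbb C^{\nt\times n}$ on sub-channel $l\in[L]$, with $\|\Xv_l\|_{\mathrm F}^2\le nP$. User $k$ receives
\[
\Hv_{k,l}^\T\Xv_l+\boldsymbol\Xi_{k,l},\qquad l\in[L].
\]
All entries of the channel vectors $\Hv_{k,l}\in\mathbb C^{\nt}$ and of the noises $\boldsymbol\Xi_{k,l}$ are independent $\mathcal{CN}(0,1)$ variables. We put $D:=L\nt$ and $\Hv_k:=(\Hv_{k,1},\dots,\Hv_{k,L})\in\mathbb C^D$, and write $\Hv$ for a generic copy of $\Hv_k$.

With \emph{$b$-bit feedback}, the base station learns $q(\Hv_1),\dots,q(\Hv_K)$. Here $q:\mathbb C^D\to[2^b]$ is any measurable rule common to the users, and it may describe directions as well as gains. With \emph{perfect CSIT}, the base station learns all the $\Hv_k$. In both cases we call this knowledge the \emph{side information}. Each user knows its own channel, the demand and the side information.

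\subsection{Content delivery rate}
\begin{definition}
A scheme consists of a number $\kappa>0$, a feedback rule if one is used, and measurable functions $\ell_k\in\{0,\dots,\Lambda\}$ of the side information. It also specifies placements, encoders and decoders for a sequence of file sizes $F\to\infty$ with $F/(nL)\to\kappa$. For every demand, each user $k$ must recover the first $\ell_k$ files of its list, with an error probability that vanishes as $F\to\infty$. The rate of user $k$ is $R_k:=\kappa\ell_k$, and the \emph{content delivery rate} is $\E\sum_kR_k$.
\end{definition}
Error probabilities are averaged over the library, the noise and the channels. As in~\cite{NYK}, the rate counts the cached part of each delivered file. We write $\Rind$ for the supremum of the content delivery rate, and $\Rcom$ for the supremum under the constraint $\ell_1=\dots=\ell_K$. These correspond to the second and the first case of~\cite[Theorem~1]{NYK}, respectively. A rate is \emph{scalable} if it is $\Omega(K)$.

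\section{Mathematical preliminaries}\label{sec:prelim}
The lemmas of this section are proved in the appendix. Let $\mathcal Q$ be the set of tuples $Q=(Q_1,\dots,Q_L)$ of positive semidefinite $\nt\times\nt$ matrices, each of trace at most $P$. For $h=(h_1,\dots,h_L)\in\mathbb C^D$, put
\begin{align*}
c(h,Q)&:=\frac1L\sum_l\ln(1+h_l^\T Q_lh_l^*),\\
\|h\|_Q^2&:=\frac1L\sum_lh_l^\T Q_lh_l^*.
\end{align*}
Let $C(h)$ be the value of $c(h,Q)$ for the isotropic choice $Q_l=(P/\nt)\mathbf I$. Let $G$ have the Gamma distribution with shape $\nt$ and mean $1$. Our results involve three constants:
\begin{align}
\bar C&:=\E\,C(\Hv)=\E\ln(1+PG),\nonumber\\
\rho&:=\sup_{\lambda>0}\frac1\lambda\Bigl(-\ln\E(1+PG)^{-\lambda}-\frac{\ln K}{L}\Bigr),\label{eq:rho}\\
C_b&:=\sup\sum_{i=1}^{2^b-1}(s_i-s_{i-1})\,\Prb\bigl(c(\Hv,Q)\ge s_i\bigr).\label{eq:Cb}
\end{align}
The last supremum is over $Q\in\mathcal Q$ and $0=s_0\le s_1\le\dots\le s_{2^b-1}$.

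\begin{lemma}\label{le:basic}
For all $Q\in\mathcal Q$ and $h,h'\in\mathbb C^D$:
\begin{enumerate}
\item $c(h,Q)\le\ln(1+\|h\|_Q^2)$ and $|c(h,Q)-c(h',Q)|\le\|h-h'\|_Q$;
\item $\E e^{c(\Hv,Q)}\le1+P$, and the conditional mean of $c(\Hv,Q)$ given the norms of the $L$ sub-channel vectors is at most $C(\Hv)$;
\item $\bar C-b2^{-b}-(1+P)e^{-b}\le C_b\le\bar C\le\ln(1+P)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{le:tail}
For $K\ge2$ we have $0<\rho\le\ln(1+P)$, and the following hold.
\begin{enumerate}
\item With $\beta:=\min\{1,P/(2e^2)\}$, we have $\Prb(C(\Hv)\le\beta K^{-1/D})\le1/(2K)$.
\item For $\epsilon>0$, we have $\Prb(C(\Hv)\le\rho-\epsilon)\le K^{-1-\epsilon/\ln(1+P)}$.
\item For every $\epsilon>0$ there is $\delta>0$ such that, for all large $K$ and uniformly in $\nt$, $L$ and $Q\in\mathcal Q$,
\[
\Prb\bigl(c(\Hv,Q)\le\rho+\epsilon\bigr)\ge K^{-1+\delta}.
\]
\end{enumerate}
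\end{lemma}

\begin{lemma}\label{le:beam}
If $D^2\le K$, then
\[
\E\sup_{Q\in\mathcal Q}\min_{k\in[K]}\|\Hv_k\|_Q^2\le9PK^{-1/D}.
\]
\end{lemma}

The last lemma concerns the caches alone. An \emph{$r$-user caching system} has $N\ge r$ independent files, each uniform on a finite abelian group of order $e^f$, and caches $Z_j=\phi_j(\Wv)$, $j\in[r]$. Its normalized memory is at most $m'$ if each cache takes at most $e^{m'Nf}$ values. For every $d\in[N]^r$ with distinct entries, all users observe the output $Y_d$ of some channel with input $\Wv$. Averaging uniformly over $d$, $j\in[r]$ and $i\in[N]$, we put
\begin{align*}
\bar I&:=\tfrac1f\operatorname{avg}\MI(\Wv;Y_d),&\bar\varepsilon&:=\tfrac1f\operatorname{avg}\Ent(W_{d_j}|Y_d,Z_j),\\
\bar H&:=\tfrac1f\operatorname{avg}\Ent(Z_j),&\mu&:=\tfrac1f\operatorname{avg}\MI(W_i;Z_j).
\end{align*}
Since the files are independent, $\mu\le\bar H/N\le m'$. For a separate placement, $\mu=\bar H/N$.

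\begin{lemma}[after {\cite[Theorem~4]{YMA}}]\label{le:stagger}
Let $r=a+t$ with integers $a,t\ge1$, and suppose that $\alpha:=\lfloor(N-r)/a\rfloor\ge1$. Every $r$-user caching system satisfies
\begin{equation}\label{eq:stagger}
\tbinom{t+1}2(\bar I+r\bar\varepsilon-1)\ge ta-\frac{r\bar H}{\alpha}-\Bigl[\tbinom{t+1}2-\tbinom a2\Bigr]\mu.
\end{equation}
\end{lemma}

\section{Optimal content delivery with limited feedback}\label{sec:feedback}
The following theorem is our main result.

\begin{theorem}\label{th:main}
Fix $P>0$ and $0<m<1$. Let $K\to\infty$ with arbitrary $\nt$, $L$ and $N\ge K$, and with $b$-bit feedback, where $1\le b=o(\ln K)$.
\begin{enumerate}
\item Over all placements,
\[
\Rcom=\Theta\bigl(K^{1-1/(L\nt)}\bigr).
\]
In particular, $\Rcom$ is scalable if and only if $L\nt=\Omega(\ln K)$.
\item Over regular placements,
\[
\frac{\Rcom}K=\frac m{1-m}\,\rho+o(1).
\]
\item Over regular placements, if $N/K\to\infty$,
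\[
\frac{\Rind}K=\frac m{1-m}\,C_b+o(1).
\]
If also $b\to\infty$, then $C_b=\E\ln(1+PG)+o(1)$.
\end{enumerate}
If $m\ge1/2$, items 2 and 3 hold over all placements. If $m<1/2$, they hold over all placements as upper bounds with $2m$ in place of $m/(1-m)$.
\end{theorem}

We first give the scheme, then the converse for the caches, and finally its transfer to the fading channel. In the converses we write
\[
\Gamma:=\begin{cases}m/(1-m)&\text{if regular or }m\ge1/2,\\2m&\text{otherwise,}\end{cases}
\]
where ``regular'' refers to the placement, and $\Gamma_1:=2/(1-m)$.

\subsection{Coded delivery at individual rates}
Let $t=\lfloor mK\rfloor$ and $T=(K-t)/(t+1)$, so that $T\to(1-m)/m$. The next proposition combines the placement of~\cite{MN} with the coding of~\cite{Tuncel}, as in~\cite{BWY,AG,ZBE}.

\begin{proposition}\label{pr:ach}
Fix $Q\in\mathcal Q$. Suppose that, for each feedback vector and each $k$, either $\ell_k=0$ or the feedback guarantees $c(\Hv_k,Q)\ge\sigma_k$ for some number $\sigma_k>\kappa\ell_kT$. Then the $\ell_k$ can be delivered with an uncoded placement.
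\end{proposition}
\begin{proof}
Split each file into equal parts indexed by the $t$-subsets of $[K]$. User $k$ stores the parts whose index contains $k$. Divide the block equally among the $(t+1)$-subsets $S$ of $[K]$. In slot $S$, the message for $k\in S$ consists of the parts with index $S\setminus\{k\}$ of its $\ell_k$ files. Draw an independent Gaussian codeword for each \emph{tuple} of the $t+1$ messages, with covariance $(1-\epsilon)Q_l$ on sub-channel $l$.

User $k\in S$ has stored the other $t$ messages. It therefore faces a single-user random code whose rate tends to
\[
\kappa\ell_k\tbinom K{t+1}\big/\tbinom Kt=\kappa\ell_kT.
\]
For small $\epsilon$, this is below $(1-\epsilon)\sigma_k\le c(\Hv_k,(1-\epsilon)Q)$. The ensemble error probability thus vanishes for each channel consistent with the feedback, and on average by dominated convergence. Codewords that violate the power constraint have vanishing probability and are replaced by zero. There are finitely many slots and feedback vectors, so good deterministic codebooks exist.
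\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{th:main}]
For a common rate, take $Q$ isotropic and let each user report whether $C(\Hv_k)\ge s$. If all answers are positive, send one file to everyone, with $\kappa$ just below $s/T$. Otherwise send nothing. For $s=\beta K^{-1/D}$, Lemma~\ref{le:tail}.1 shows that the files are sent with probability at least $1/2$, which gives the lower bound in item~1. For $s=\rho-\epsilon>0$, Lemma~\ref{le:tail}.2 shows that they are sent with probability $1-o(1)$, which gives the lower bound in item~2.

For individual rates, take $Q$ and $(s_i)$ nearly optimal in~\eqref{eq:Cb}. User $k$ reports the largest threshold $\sigma_k\le c(\Hv_k,Q)$, so that $\E\sigma_k$ is the sum in~\eqref{eq:Cb}. Take $\kappa=\Lambda^{-1/2}$ and the largest $\ell_k\le\Lambda$ allowed by Proposition~\ref{pr:ach}. Then $R_k\ge\min\{\sigma_k/T-\kappa,\sqrt\Lambda\}$. Since $\Lambda\to\infty$ and $\E e^{\sigma_k}\le1+P$, we get $\E R_k\ge\E\sigma_k/T-o(1)$. The last claim of item~3 is Lemma~\ref{le:basic}.3.
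\end{proof}

\subsection{Converse for coded placement}
For small caches, Lemma~\ref{le:stagger} is tight only if $\mu$ is close to $\bar H/N$. Coding across files can make $\mu$ zero. We remove this obstacle by treating many copies of the whole library as a single file.

\begin{proposition}\label{pr:lift}
Consider an $r$-user caching system, $r\ge2$, with $N$ files, a linear placement and normalized memory at most $m'$. For every $N^*\ge r$, there is an $r$-user caching system with $N^*$ files, a separate placement and normalized memory at most $m'N/(N-r+1)$, whose values of $\bar I$ and $\bar\varepsilon$ are no larger.
\end{proposition}

The idea is to run the given system on sums of copies. A homomorphism commutes with sums, as in the coding of K\"orner and Marton~\cite{KM}, so each user can compute its cache for such a sum. The channels that produce the $Y_d$ need not be linear.

\begin{proof}
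Let $\mathcal A$ be the file alphabet, and let $\mathcal E$ be the set of $(r-1)$-tuples of distinct elements of $[N]$. For $i\in[N^*]$ and $e\in\mathcal E$, let $U_{i,e}$ be uniform on the vectors of $\mathcal A^N$ that vanish at the positions listed in $e$. All these vectors are independent. The $i$-th new file is $U_i:=(U_{i,e})_{e\in\mathcal E}$. Its size is
\[
f^*=|\mathcal E|(N-r+1)f=Jf,
\]
where $J$ is the number of demands $d$ of the old system.

User $j$ stores $Z_j^*:=(\phi_j(U_{i,e}))_{i,e}$. This placement is separate. It uses at most $|\mathcal E|m'Nf$ nats per new file, which is the stated fraction of $f^*$.

Suppose that the users request the distinct new files $i_1,\dots,i_r$. For each old demand $d$, let $d_{-k}\in\mathcal E$ be $d$ with its $k$-th entry deleted, and form
\[
\Wv^d:=\sum_{k=1}^rU_{i_k,d_{-k}}\in\mathcal A^N.
\]
This vector has three properties.
\begin{enumerate}
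\item Its coordinate $d_j$ equals coordinate $d_j$ of $U_{i_j,d_{-j}}$, because all other summands vanish there.
\item It is uniform on $\mathcal A^N$, because its coordinates are sums of disjoint nonempty sets of independent uniform variables.
\item User $j$ can compute $\phi_j(\Wv^d)=\sum_k\phi_j(U_{i_k,d_{-k}})$ from $Z_j^*$.
\end{enumerate}
Pass each $\Wv^d$ through the old channel for demand $d$, independently given the new library $\mathbf U$. Call the outputs $Y^d$, and let the new output be $Y^*:=(Y^d)_d$. By conditional independence and property~2,
\[
\MI(\mathbf U;Y^*)\le\sum_d\MI(\Wv^d;Y^d)=Jf\bar I.
\]
As $d$ varies, the pair $(d_{-j},d_j)$ runs exactly once through the coordinates of $U_{i_j}$ that are not forced to be zero. By properties 1 and~3,
\[
\Ent(U_{i_j}|Y^*,Z_j^*)\le\sum_d\Ent\bigl(W^d_{d_j}\big|Y^d,\phi_j(\Wv^d)\bigr).
\]
By property~2, the average of the right side over $j$ is $Jf\bar\varepsilon$. Dividing both bounds by $f^*=Jf$ finishes the proof.
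\end{proof}

\begin{proposition}\label{pr:cache}
For every $\eta>0$ there are $r$ and $N_0$ such that every $r$-user caching system with $N\ge N_0$ files and normalized memory at most $m':=m(1+1/N)$ satisfies
\[
\bar I+r\bar\varepsilon\ge1/\Gamma-\eta.
\]
\end{proposition}
\begin{proof}
Fix $a$ and $t$ in Lemma~\ref{le:stagger}. As $N\to\infty$ we have $N/\alpha\to a$. Note also that $ra+\binom{t+1}2-\binom a2=\binom{r+1}2$.

For a separate placement, substitute $\bar H=N\mu$ in~\eqref{eq:stagger} and use $\mu\le m'$. For an arbitrary placement with $a\le t$, the bracket in~\eqref{eq:stagger} is positive, and we use $\bar H\le Nm'$ and $\mu\le m'$. In both cases,
\begin{equation}\label{eq:line}
\bar I+r\bar\varepsilon\ge1+\frac{2ta-r(r+1)m'}{t(t+1)}-O(1/N),
\end{equation}
where the implied constant depends only on $a$ and $t$. For a linear placement, apply the separate case to the system of Proposition~\ref{pr:lift} and let $N^*\to\infty$. This gives
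\begin{equation}\label{eq:linelin}
\bar I+r\bar\varepsilon\ge1+\frac{2ta-r(r+1)\frac{m'N}{N-r+1}}{t(t+1)}.
\end{equation}
Put $y=(1-m)/m$ and $a=\lceil ty\rceil$, so that $a\le t$ when $m\ge1/2$. As $N\to\infty$ and then $t\to\infty$, the right sides of~\eqref{eq:line} and~\eqref{eq:linelin} tend to $1+2y-m(1+y)^2=(1-m)/m$.

In the remaining case $m<1/2$, put $y=1/(2m)$ and $a=\lceil ty\rceil\ge t+1$. The bracket in~\eqref{eq:stagger} is then at most zero, so the term in $\mu$ can be dropped. The resulting bound tends to $1+2y-2my(1+y)=1/(2m)$.
\end{proof}

Inequality~\eqref{eq:linelin} also applies to the original problem of~\cite{MN}. Let $T_K$ be the piecewise linear function through the points $(t/K,(K-t)/(t+1))$, $0\le t\le K$, extended by zero beyond~$1$.

\begin{corollary}\label{co:link}
On the error-free shared link with $K\ge2$ users, $N\ge K$ files and caches of $M$ files, the least worst-case load $R$ over linear placements and arbitrary delivery satisfies
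\[
T_K\Bigl(\frac M{N-K+1}\Bigr)\le R\le T_K\Bigl(\frac MN\Bigr).
\]
Hence $R\to T_K(m)$ as $N\to\infty$ with $M=mN$, for every $K$.
\end{corollary}
\begin{proof}
The upper bound is the scheme of~\cite{MN}. For the lower bound, let $Y_d$ be the broadcast message. Then $\bar I$ is at most the load, and $\bar\varepsilon\to0$ by Fano's inequality. The derivation of~\eqref{eq:linelin} holds for any $m'$, and we take $r=K$ and $m'=M/N$. For $1\le t<K$, its right side is the line that extends the segment of $T_K$ over $[(t-1)/K,t/K]$, evaluated at $M/(N-K+1)$. The last segment follows from the single-user bound $R\ge1-M/N$.
\end{proof}

\subsection{Converse for the fading channel}
Fix a scheme, a value of the side information and a subsequence of file sizes. Draw the demand $\mathbf d$ uniformly at random. Let $\tilde Y$ be the output of some channel fed with the transmitted signal. We say that $\tilde Y$ \emph{serves} user $k$ if its $\ell_k$ files can be recovered from $(\tilde Y,Z_k,\mathbf d)$ with vanishing error probability.

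\begin{lemma}\label{le:transfer}
For every $\Gamma'>\Gamma$ there is an $r$ such that the following holds for all large $K$. Suppose that $\MI(\Wv;\tilde Y|\mathbf d)\le nL(\theta+o(1))$ as $F\to\infty$. Then every user served by $\tilde Y$ has $R_k\le\Gamma_1\theta$, and fewer than $r$ of these users have $R_k>\Gamma'\theta$.
\end{lemma}
\begin{proof}
Take $r$ from Proposition~\ref{pr:cache}, with $\eta=1/\Gamma-1/\Gamma'$. Consider $r$ served users, and suppose that the smallest of their $\ell_k$ is $\ell\ge1$. Order the files uniformly at random, and cut them into $N':=\lfloor N/\ell\rfloor\ge K$ super-files of $\ell$ files each and a remainder. Condition on the ordering and on the content of the remainder. The caches then have normalized memory at most $m(1+1/N')$ with respect to the super-files. A separate placement stays separate, and a linear one stays linear after subtracting a known constant.

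Given distinct super-files $d_1,\dots,d_r$, put them at the heads of the lists of the $r$ users. Complete all lists uniformly at random to a demand $\mathbf d$, and set $Y_d=(\mathbf d,\tilde Y)$. This defines an $r$-user caching system with $f=\ell F$.

Now average over the conditioning. The demand $\mathbf d$ becomes uniform, so the average of $\bar I$ is at most $\theta/(\kappa\ell)+o(1)$. The average of $\bar\varepsilon$ is $o(1)$ by Fano's inequality. Proposition~\ref{pr:cache} gives $\kappa\ell\le\Gamma'\theta$.

For one user, the same construction gives
\[
\bar I+\bar\varepsilon\ge1-\mu\ge1-m(1+1/K)\ge1/\Gamma_1.\qedhere
\]
\end{proof}

We apply the lemma to Gaussian outputs. Pass to a subsequence along which the matrices $\frac1n\E[\Xv_l\Xv_l^{\mathsf H}]$, averaged over the library and the demand, converge to some $Q\in\mathcal Q$. If $\tilde Y$ is the output of a fixed channel $h$, the Gaussian entropy bound and Jensen's inequality allow us to take
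\begin{equation}\label{eq:theta}
\theta=c(h,Q).
\end{equation}
The tuple $Q$ depends on the side information, but it is the same for all users.

\begin{proof}[Proof of the upper bounds in Theorem~\ref{th:main}]
Let $A_\omega$ be the cells of the feedback rule that have probability $p_\omega>0$, and let $K_\omega$ be the number of users in cell $\omega$. Put
\[
c_\omega(Q):=\operatorname*{ess\,inf}_{h\in A_\omega}c(h,Q),\qquad u_\omega:=\ln\frac{1+P}{p_\omega}.
\]
By Lemma~\ref{le:basic}.2, $c_\omega(Q)\le u_\omega$. Since $\ln x\le\sqrt x$, we also have $\sqrt{p_\omega}\,u_\omega\le\sqrt{1+P}$.

Fix a feedback vector of positive probability. Along a subsequence, the error probability of each user, given that its channel is $h$, vanishes for almost every $h$ in its cell. Hence, for almost every $h\in A_\omega$, the output of $h$ serves \emph{all} the users of cell $\omega$. We choose such an $h$ with $c(h,Q)$ arbitrarily close to $c_\omega(Q)$. Lemma~\ref{le:transfer} and~\eqref{eq:theta} give the following.

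$(\ast)$ Every user of cell $\omega$ has $R_k\le\Gamma_1u_\omega$, and fewer than $r$ of them have $R_k>\Gamma'c_\omega(Q)$.

\emph{Item 3.} The step function equal to $c_\omega(Q)$ on $A_\omega$ lies below $c(\cdot,Q)$ almost everywhere. It takes at most $2^b$ values, and the least is $0$, because $c(h,Q)\to0$ as $h\to0$. Using these values as thresholds in~\eqref{eq:Cb} shows that $\sum_\omega p_\omega c_\omega(Q)\le C_b$ for every $Q$. By $(\ast)$,
\begin{multline}\label{eq:count}
\sum_kR_k\le\Gamma'KC_b+\Gamma'\sum_\omega|K_\omega-Kp_\omega|\,u_\omega\\+r\Gamma_1\sum_{\omega:K_\omega>0}u_\omega.
\end{multline}
Both $\E|K_\omega-Kp_\omega|$ and $\Prb(K_\omega>0)$ are at most $\sqrt{Kp_\omega}$. The last two terms therefore have mean $O(2^b\sqrt K)=o(K)$. Let $\Gamma'\downarrow\Gamma$.

\emph{Item 2.} Fix $\epsilon>0$ and take $\delta$ from Lemma~\ref{le:tail}.3. Call a cell \emph{heavy} if $p_\omega\ge K^{-1+\delta/2}$. For large $K$, the other cells have total probability less than $K^{-1+\delta}$, since $2^b=K^{o(1)}$. Hence, for every $Q$, some heavy cell has $c_\omega(Q)\le\rho+\epsilon$.

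Let $\mathcal B$ be the event that some heavy cell contains fewer than $r$ users. By Chebyshev's inequality, $\Prb(\mathcal B)\le2^{b+2}K^{-\delta/2}$ for large $K$. Outside $\mathcal B$, statement $(\ast)$ bounds the common rate by $\Gamma'(\rho+\epsilon)$. On $\mathcal B$, we bound it by $\Gamma_1u_{q(\Hv_1)}$, and $\E u_{q(\Hv_1)}^2\le(1+P)2^b$. By the Cauchy--Schwarz inequality, $\mathcal B$ contributes $O(2^bK^{-\delta/4})=o(1)$ to the mean rate. Let $\epsilon\downarrow0$ and $\Gamma'\downarrow\Gamma$.

\emph{Item 1.} If $D^2>K$, then $K^{-1/D}=1-o(1)$, and the bound just proved gives $\Rcom=O(K)$. If $D^2\le K$, we use Theorem~\ref{th:csit}.1 below, whose proof does not rely on item~1.
\end{proof}

\subsection{Examples}
\begin{example}
Let $L=1$ and $(\ln K)/\nt\to\tau\in(0,\infty)$. Let $g_\tau\in(0,1)$ solve $g-1-\ln g=\tau$. By Cram\'er's theorem, $K\,\Prb(G\le g)$ tends to $0$ for $g<g_\tau$ and to $\infty$ for $g>g_\tau$. Comparing with Lemma~\ref{le:tail} gives $\rho\to\ln(1+Pg_\tau)$, so that
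\[
\Rcom\sim\frac m{1-m}K\ln(1+Pg_\tau).
\]
The sufficient condition of~\cite{NYK} covers $\tau\le1$, and $g_1\approx0.1586$ is the constant in~\cite[Lemma~2]{NYK}.
\end{example}

\begin{example}
Let $\nt=L=1$. Then $C_1=\max_se^{-s/P}\ln(1+s)$, which is the constant achieved by user selection in~\cite{NYK,Ghorbel}. That rate is therefore optimal over regular placements when only one bit is fed back. With more bits, the optimum rises to $\bar C=e^{1/P}E_1(1/P)$, where $E_1$ is the exponential integral. At $P=10$, we have $C_1\approx1.09$ and $\bar C\approx2.01$. As $P\to0$, the ratio $\bar C/C_1$ tends to $e$.
\end{example}

\begin{remark}
In Proposition~\ref{pr:ach}, the success of a user does not depend on the other users' channels. The base station can thus send to everyone at one fixed rate, and the users above the threshold still decode. If outages are allowed and only decoded files are counted, the rate $\frac m{1-m}K(C_1-o(1))$ needs no feedback at all.
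\end{remark}

\section{Optimal content delivery with perfect CSIT}\label{sec:csit}
We now show that, below the logarithmic threshold, exact channel knowledge changes neither conclusion.

\begin{theorem}\label{th:csit}
Fix $P$ and $m$, and assume perfect CSIT.
\begin{enumerate}
\item If $L\nt\le\sqrt K$, then $\Rcom=\Theta(K^{1-1/(L\nt)})$ over all placements.
\item If $L\nt=o(\ln K)$ and $N/K\to\infty$, then over regular placements
\[
\frac{\Rind}K=\frac m{1-m}\,\E\ln(1+PG)+o(1).
\]
For arbitrary placements, the last two sentences of Theorem~\ref{th:main} apply.
\end{enumerate}
\end{theorem}

The second item holds because most users have many neighbors with almost the same channel, and no precoder can separate them. To give such a group a common output, we correlate its noises, following Sato~\cite{Sato}.

\begin{proof}
The lower bounds follow from the schemes of Section~\ref{sec:feedback}. For the upper bounds, pass to a subsequence along which the error probability vanishes for almost every realization $(h_1,\dots,h_K)$. Fix such a realization, and take $Q$ as in~\eqref{eq:theta}. Lemma~\ref{le:transfer} gives $R_k\le\Gamma_1c(h_k,Q)\le\Gamma_1\|h_k\|_Q^2$ for every $k$. Item~1 now follows from Lemma~\ref{le:beam}.

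For item~2, fix $0<\Delta<1$. Quantize each of the $2D$ real coordinates of a channel into the intervals $[i\Delta,(i+1)\Delta)$, $i\in\mathbb Z$. This defines cells $\omega$, with probabilities $p_\omega$, conditional means $\hat h_\omega$ and numbers of users $K_\omega$. For a user in cell $\omega$, write $h_k=\hat h_\omega+e_k$.

Take a set $S$ of $r$ users in cell $\omega$. On each sub-channel, let $\tilde Y$ consist of
\[
\hat h_{\omega,l}^\T\Xv_l+\sqrt{1-\Delta}\,\boldsymbol\Xi_{0,l}\quad\text{and}\quad e_{k,l}^\T\Xv_l+\sqrt\Delta\,\boldsymbol\Xi_{k,l},\ k\in S,
\]
with independent standard noises. Adding the first component to the one indexed by $k$ simulates the output of user $k$. So $\tilde Y$ serves all of $S$. We bound the mutual information of each component as in~\eqref{eq:theta}, and Lemma~\ref{le:transfer} gives
\begin{equation}\label{eq:group}
\min_{k\in S}R_k\le\Gamma'\Bigl(\frac{c(\hat h_\omega,Q)}{1-\Delta}+\frac1\Delta\sum_{k\in S}\|e_k\|_Q^2\Bigr).
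\end{equation}

Sort the users of each cell by decreasing rate, and cut them into consecutive groups of $r$, the last of which may be smaller. Each rate outside the first group is at most the minimum over the preceding group. Put $v_\omega:=\sqrt P(\|\hat h_\omega\|+\sqrt{2D})$. By Lemma~\ref{le:basic}.1, this bounds $c(\cdot,Q)$ on the cell and at $\hat h_\omega$. Summing~\eqref{eq:group} over the full groups yields
\begin{multline}\label{eq:csitsum}
\sum_kR_k\le\frac{\Gamma'}{1-\Delta}\sum_\omega K_\omega c(\hat h_\omega,Q)\\+\frac{r\Gamma'}\Delta\sum_k\|e_k\|_Q^2+r\Gamma_1\sum_{\omega:K_\omega>0}v_\omega.
\end{multline}

We bound these terms uniformly in $Q$. First, $v_\omega\le\sqrt P\prod_i(2+|x_i|)$, where the $x_i$ are the real coordinates of $\hat h_\omega$. Therefore
\[
\sum_\omega\sqrt{p_\omega}\,v_\omega\le\sqrt P\,B_\Delta^{2D}=K^{o(1)},
\]
where $B_\Delta$ is the corresponding convergent sum for one Gaussian coordinate. As in~\eqref{eq:count}, the last term of~\eqref{eq:csitsum} then has mean $o(K)$, and replacing $K_\omega$ by $Kp_\omega$ in the first term costs $o(K)$ in mean.

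Next, the errors $e_k$ are i.i.d. Their entries are independent and centered, with squared modulus at most $2\Delta^2$. Lemma~\ref{le:basic} gives
\[
\sum_\omega p_\omega c(\hat h_\omega,Q)\le\bar C+\sqrt{2P}\,\Delta.
\]
Finally, the mean of the matrix $\Sigma_e:=\frac1K\sum_ke_k^*e_k^\T$ has operator norm at most $2\Delta^2$. Its deviation from the mean has expected Frobenius norm at most $2D\Delta^2/\sqrt K$. Since $\frac1K\sum_k\|e_k\|_Q^2\le P\|\Sigma_e\|_{\mathrm{op}}$ for every $Q$, we obtain
\[
\frac{\Rind}K\le\frac{\Gamma'(\bar C+\sqrt{2P}\Delta)}{1-\Delta}+2r\Gamma'P\Delta+o(1).
\]
Let $\Delta\downarrow0$ and then $\Gamma'\downarrow\Gamma$.
\end{proof}

\section{Conclusion}\label{sec:concl}
What does fading cost a cache-aided system with many users? If every user must be served at the same rate in every block, it costs a factor of order $K^{1/(L\nt)}$, and logarithmic diversity is both necessary and sufficient for scalability. If rates may differ, a slowly growing number of feedback bits gives each user the caching gain $m/(1-m)$ times its ergodic rate. No regular placement does better with $o(\ln K)$ feedback bits.

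Two questions remain open. The first is whether a nonlinear placement that mixes files can improve the constant when $m<1/2$. Proposition~\ref{pr:lift} does not cover this case, because it needs the caches to commute with sums. The second is the optimal constant with perfect CSIT when $L\nt$ is at least of order $\ln K$.

\appendix
\subsection{Proof of Lemma~\ref{le:basic}}
The first bound is Jensen's inequality. The second holds because $x\mapsto\ln(1+x^2)$ is $1$-Lipschitz, by the triangle and Cauchy--Schwarz inequalities.

Given the norms, the directions are uniform. The conditional mean of $\Hv_l^\T Q_l\Hv_l^*$ is thus at most $P\|\Hv_l\|^2/\nt$, where $\Hv_l$ is the $l$-th sub-channel vector of $\Hv$. Item~2 follows from Jensen's inequality and $e^c\le1+\|\Hv\|_Q^2$.

The sum in~\eqref{eq:Cb} is at most $\E c(\Hv,Q)\le\bar C\le\ln(1+P)$. With isotropic $Q$ and $s_i=ib2^{-b}$, it is at least $\E\min\{C(\Hv),b\}-b2^{-b}$. Finally, $\E(C(\Hv)-b)^+\le(1+P)e^{-b}$ by item~2.

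\subsection{Proof of Lemma~\ref{le:tail}}
Write $C=C(\Hv)$ and $\psi(\nu)=-\ln\E e^{-\nu C}$, and define
\[
\varrho(x):=\sup_{\nu>0}\frac{\psi(\nu)-x}\nu,\qquad x\ge0.
\]
The substitution $\nu=L\lambda$ shows that $\rho=\varrho(\ln K)$. The function $\varrho$ is convex, and it is at most $\ln(1+P)$ because $\psi(\nu)\le\nu\bar C$. As $\nu\to\infty$, we have $\psi(\nu)\to\infty$ and $\psi(\nu)/\nu\to0$. So for $x>0$ the supremum is positive and is attained at some $\nu$. Let $\Prb_\nu$ have density $e^{\psi(\nu)-\nu C}$ with respect to $\Prb$. The first-order condition at the maximizer says that $\E_\nu C=\varrho(x)$, and that the relative entropy of $\Prb_\nu$ with respect to $\Prb$ is $x$.

\subsubsection*{Item 1}
By concavity, $C\ge\frac1D\sum_{i=1}^D\ln(1+PE_i)$, where the $E_i$ are the squared moduli of the entries of $\Hv$. For $0<x\le1$ and $\lambda=1+1/x$,
\[
\E(1+PE_i)^{-\lambda}\le\int_0^\infty(1+Pu)^{-\lambda}\,du=x/P.
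\]
Chernoff's bound gives $\Prb(C\le x)\le(e^2x/P)^D$. Take $x=\beta K^{-1/D}$.

\subsubsection*{Item 2}
Let $\nu$ be the maximizer for $x=\ln K$. Chernoff's bound gives $\Prb(C\le\rho-\epsilon)\le e^{-\nu\epsilon}/K$. Moreover, $\nu\ln(1+P)\ge\psi(\nu)\ge\ln K$.

\subsubsection*{Item 3}
Let $A=\{C\le\rho+\epsilon/2\}$ and $\eta=\min\{1/2,\epsilon/(4\ln(1+P))\}$. We first show that
\begin{equation}\label{eq:A}
\Prb(A)\ge K^{-1+\eta-o(1)}.
\end{equation}
If $D\le\sqrt{\ln K}$, then $\Prb(A)\ge\Prb(E_1\le\epsilon/(2P))^D=K^{-o(1)}$. Otherwise, let $\nu$ be the maximizer for $x=(1-\eta)\ln K$. By convexity, $\E_\nu C=\varrho(x)\le\rho+\epsilon/4$.

Under $\Prb_\nu$, the gains $G_l=\|\Hv_l\|^2/\nt$ are i.i.d. The variable $\ln G_l$ has a density proportional to $e^{-V}$, where
\[
V(u)=\nt(e^u-u)+\frac\nu L\ln(1+Pe^u),\qquad V''(u)\ge\nt e^u.
\]
The Brascamp--Lieb inequality~\cite{BL} states that $\operatorname{Var}g\le\E[(g')^2/V'']$ for such a density when $V''>0$. Hence
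\[
\operatorname{Var}_\nu\ln(1+PG_l)\le\E_\nu\frac{P^2G_l}{\nt(1+PG_l)^2}\le\frac P{4\nt},
\]
and $\operatorname{Var}_\nu C\le P/(4D)$. Chebyshev's inequality gives $\Prb_\nu(A)=1-o(1)$. By data processing for relative entropy,
\[
x\ge\Prb_\nu(A)\ln\frac1{\Prb(A)}-\ln2,
\]
which proves~\eqref{eq:A}.

The event $A$ depends only on the norms. By Lemma~\ref{le:basic}.2 and Markov's inequality, for every $Q$,
\[
\Prb\bigl(c(\Hv,Q)\le\rho+\epsilon\bigm|A\bigr)\ge\frac{\epsilon/2}{\ln(1+P)+\epsilon}.
\]
So $\delta=\eta/2$ works.

\subsection{Proof of Lemma~\ref{le:beam}}
Form $D^2$ disjoint groups of $g=\lfloor K/D^2\rfloor\ge K/(2D^2)$ users. From each group, select the channel of smallest norm. The selected vectors $\mathbf V_j\in\mathbb C^D$ are i.i.d.\ and unitarily invariant. Put $\Sigma=D^{-2}\sum_j\mathbf V_j^*\mathbf V_j^\T$ and $S=\|\mathbf V_1\|^2/D$. For every $Q$,
\[
\min_k\|\Hv_k\|_Q^2\le D^{-2}\sum_j\|\mathbf V_j\|_Q^2\le P\|\Sigma\|_{\mathrm{op}}.
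\]
We have $\E\Sigma=(\E S)\mathbf I$ and $\E\|\Sigma-\E\Sigma\|_{\mathrm F}^2\le\E S^2$. Therefore $\E\|\Sigma\|_{\mathrm{op}}\le2\sqrt{\E S^2}$.

The variable $S$ is the minimum of $g$ independent copies of a Gamma variable $S_0$ with shape $D$ and mean $1$. The hazard rate of $S_0$ at $x$ is
\[
x^{D-1}\Big/\int_0^\infty(x+u)^{D-1}e^{-Du}\,du,
\]
and the denominator is nondecreasing in $x$. Thus $\Psi(x):=-\ln\Prb(S_0>x)$ satisfies $\Psi(\lambda x)\ge\lambda^D\Psi(x)$ for $0<\lambda\le1$. Taking $\lambda=g^{-1/D}$ gives $\Prb(S>\lambda x)\le\Prb(S_0>x)$. Hence $\E S^2\le\lambda^2\E S_0^2\le2\lambda^2$. Finally, $\lambda\le(2D^2)^{1/D}K^{-1/D}\le3K^{-1/D}$, and $6\sqrt2<9$.

\subsection{Proof of Lemma~\ref{le:stagger}}
Measure information in units of $f$. Label the users and the files by independent uniform permutations. All quantities below are computed for fixed labels and then averaged over the labels. Form blocks $B_1,\dots,B_a$ of $\alpha$ files each. Let $V$ be the remaining files. There are at least $r$ of them, so we can reserve a different file $W_{v_j}$ of $V$ for each user $j$.

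We use $t$ rounds of $\alpha$ demands each. In round $s$, user $j$ requests the files of $B_{j-s+1}$ one by one if $1\le j-s+1\le a$. Otherwise it requests $W_{v_j}$ throughout the round. Each demand is uniform among those with distinct entries. Draw all outputs independently given $\Wv$, and let $Y^s$ collect the outputs of the first $s$ rounds. Put
\begin{align*}
x_s&:=\MI(\Wv;Y^s|V),\\
\Phi_j(i,s)&:=\Ent(Z_j|V,B_{>i},Y^s).
\end{align*}

For $(i,s)\in[a]\times[t]$, user $j=i+s-1$ requests $B_i$ in round $s$. Therefore
\begin{align*}
\Phi_j(i,s-1)-\Phi_j(i-1,s)&\ge\MI(Z_j;B_i|V,B_{>i},Y^s)\\
&\ge\Ent(B_i|V,B_{>i},Y^s)-\alpha\bar\varepsilon.
\end{align*}
Sum over all $(i,s)$. For each $s$, the entropies on the right add up to $a\alpha-x_s$. For each user, the left side telescopes. Since $\Phi_j\ge0$, we get
\begin{equation}\label{eq:tele}
\sum_{j=1}^a\Phi_j(j,0)+\sum_{u=1}^t\Phi_{a+u}(a,u)\ge ta\alpha(1-\bar\varepsilon)-\sum_{s=1}^tx_s.
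\end{equation}

For $j\le a$, independence of the files gives
\[
\Phi_j(j,0)\le\bar H-(a-j)\alpha\mu.
\]
User $j=a+u$ requests $W_{v_j}$ during the first $u$ rounds. Each output $Y$ of these rounds satisfies
\begin{align*}
\MI(\Wv;Y|V,Z_j)&\le\MI(\Wv;Y)-\MI(W_{v_j};Y|Z_j)\\
&=\bar I-1+\mu+\bar\varepsilon.
\end{align*}
Since $Z_j$ is a function of $\Wv$ and the outputs are conditionally independent,
\begin{align*}
\Phi_j(a,u)&=\Ent(Z_j|V)-x_u+\MI(\Wv;Y^u|V,Z_j)\\
&\le\bar H-x_u+u\alpha(\bar I-1+\mu+\bar\varepsilon).
\end{align*}
When we substitute these bounds in~\eqref{eq:tele}, the terms $x_s$ cancel. After division by $\alpha$, what remains is
\[
\frac{r\bar H}\alpha-\tbinom a2\mu+\tbinom{t+1}2(\bar I-1+\mu+\bar\varepsilon)\ge ta(1-\bar\varepsilon).
\]
This implies~\eqref{eq:stagger}, because $\binom{t+1}2+ta\le r\binom{t+1}2$.

\end{document}
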